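# Finitized Characters and a Sharp Cutoff on Primary Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melzer conjectured, and others later proved, that the fermionic, corner-transfer-matrix (CTM) and bosonic finitizations of each unitary minimal Virasoro character coincide. He interpreted the finitization as an ultraviolet cutoff on quasi-particles. We show that it is an exact cutoff inside the conformal field theory (CFT). His polynomials are the characters of the spaces of states annihilated by every mode of the primary field $\phi_{2,1}$ beyond an explicit bound. The CTM recursion becomes a short exact sequence whose map is the last surviving mode, and the bosonic sum becomes the Euler characteristic of a finite resolution. We prove this for all modules of all unitary $W_n$ minimal models. There the cutoff is imposed on the $n-1$ fundamental primary fields, and the polynomials are the configuration sums of Jimbo, Miwa and Okado.

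## 1. Prelude

The model for everything below is the following chain of equalities, in which $L=2M$:

$$
\begin{aligned}
\sum_{m\ {\rm even}}q^{m^2/2}{M\brack m}
&=\sum_{h}q^{\sum_{j=1}^{L}j|h_{j+2}-h_j|/4}\\
&=\sum_{j\in\mathbb Z}\left(q^{j(12j+1)}{L\brack M-4j}-q^{(3j+1)(4j+1)}{L\brack M-1-4j}\right)\\
&={\rm Tr}_{\Omega}\,q^{L_0}.
\end{aligned}\tag{1.1}
$$

The brackets are $q$-binomial coefficients. The heights $h_j\in\{1,2,3\}$ satisfy $|h_{j+1}-h_j|=1$, $h_1=h_{L+1}=1$ and $h_{L+2}=2$. The space $\Omega$ consists of the vectors in the Ising vacuum module that are killed by all fermion modes $\psi_j$ with $j>M$.

Following Melzer [1], we call the first three expressions *fermionic*, *CTM* and *bosonic*. We call the fourth the *cutoff trace*. Here it is easy to evaluate, because $\psi=\phi_{2,1}$ is a free field.

In the other unitary minimal models $\phi_{2,1}$ has two fusion channels and braids non-abelianly, so the joint kernel of its high modes cannot be read off in this way. We will show that the fourth side of (1.1) nevertheless survives, and that it does so in every rank.

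## 2. Introduction

### 2.1. The lattice side

Andrews, Baxter and Forrester [2] evaluated the CTM sums $C^{(L)}_{p;r,s}$ of their height models in a bosonic form $B^{(L)}_{p;r,s}$. As $L\to\infty$ these tend to the characters of the minimal model $\mathcal M(p,p+1)$. The main claim of [1] is

$$\tilde F^{(L)}_{p;r,s}=F^{(L)}_{p;r,s}=B^{(L)}_{p;r,s}=C^{(L)}_{p;r,s},\tag{2.1}$$

where $F$ and $\tilde F$ are explicit fermionic sums. It was proved there for $p=3,4$, and in general through the work of Berkovich, Warnaar, and Foda and Welsh [3].

Such identities are now known for higher-level cosets and for non-unitary models [4]. In higher rank, the CTM and bosonic sums are due to Jimbo, Miwa and Okado [5], and fermionic forms were obtained in [6].

All of these are equalities of polynomials. The unrestricted configuration sums were identified with Demazure characters in [7,8]. Foda, Misra and Okado [7] asked for a representation-theoretic meaning of the truncated sums in the coset case.

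### 2.2. The conformal side

Feigin and Frenkel [9] obtained finite characters of the models $\mathcal M(2,2r+1)$ from coinvariants with respect to high Virasoro modes. For the unitary series, the closest earlier results are the following.

- Bouwknegt and Schoutens [10] truncated a quasi-particle basis built from $\phi_{2,1}$ in the sectors $s=1$, and recognized the recursion of [2].
- Feigin, Jimbo, Miwa, Mukhin and Takeyama [11] constructed monomial bases from the modes of $\phi_{2,1}$ for $\mathcal M(p,p')$ with $1<p'/p<2$.
- B. and E. Feigin [12] used the coset construction and fusion products of $\mathfrak{sl}_2$ to approximate the unitary modules by finite-dimensional spaces. They derived the bosonic formula from a Bernstein–Gelfand–Gelfand (BGG) resolution.

In [10] the finite space depends on a chosen basis, and in [12] it is defined through an auxiliary affine algebra. We define it by annihilation conditions on the primary fields of the model itself, and we determine it in all ranks. We also show that the CTM recursion is carried out by modes of those fields. To our knowledge both statements are new, already for the Virasoro algebra with $p\ge4$.

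The proof borrows the chain of Demazure modules from [7,8] and the use of the BGG complex from [12].

## 3. (Finitized) modules of unitary minimal models

### 3.1. Notation

Fix $n\ge2$ and $k\ge1$. Indices $i,j,c$ on weights lie in $\mathbb Z_n$. Let $P$ and $Q$ be the weight and root lattices of $\mathfrak{sl}_n$, and $\rho$ the Weyl vector. Let $\epsilon_i$ be the weights of $\mathbb C^n$, so that $(\epsilon_i,\epsilon_j)=\delta_{ij}-1/n$. Put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\omega_c=\epsilon_1+\dots+\epsilon_c$, with $\omega_0=0$. Then

$$\omega_c-\omega_{c-1}=\epsilon_c,\qquad(\omega_c,\alpha_i)=\delta_{ic}-\delta_{i0}.\tag{3.1}$$

The *labels* of $\lambda\in P$ at level $l$ are $\lambda_i=(\lambda,\alpha_i)+l\delta_{i0}$. Let $P^l$ be the set of weights whose labels are all non-negative. For $\lambda\in P^l$, the integrable $\widehat{\mathfrak{sl}}_n$-module $\mathcal L_l(\lambda)$ has a highest vector $u_\lambda$ of conformal weight $\Delta_l(\lambda)=(\lambda,\lambda+2\rho)/(2(l+n))$.

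The Chevalley generators $e_i$ and $f_i$ of $\widehat{\mathfrak{sl}}_n$ generate $\mathfrak n_+$ and $\mathfrak n_-$. Throughout, the weights $\beta$, $\nu$, $\mu$ are taken at levels $1$, $k$, $k+1$ respectively.

**Modules.** Let $V=\bigoplus_{\beta\in P}V_\beta$ be the sum of the $n$ level-one modules. The weight space $V_\beta$ is a Fock space of $n-1$ bosons, built on a vector $|\beta\rangle$ with $L_0=|\beta|^2/2$. We grade it by $L_0-|\beta|^2/2$. Its character is then $(q)_\infty^{1-n}$, where $(q)_m=\prod_{t=1}^m(1-q^t)$.

The modules of the unitary $W_n$ minimal model are the multiplicity spaces in [13]

$$\mathcal L_k(\nu)\otimes V=\bigoplus_{\mu\in P^{k+1}}\mathcal L_{k+1}(\mu)\otimes\mathcal W_{\nu\mu},\qquad\nu\in P^k.\tag{3.2}$$

We grade $\mathcal W_{\nu\mu}$ by $L_0-h_{\nu,\mu}$, where for any two weights

$$h_{\nu,\mu}=\Delta_k(\nu)+\tfrac12|\mu-\nu|^2-\Delta_{k+1}(\mu).\tag{3.3}$$

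The symbol ${\rm ch}$ refers to these gradings.

**Fields.** For $S\subset\mathbb Z_n$ with $0<|S|=a<n$, put $\epsilon_S=\sum_{i\in S}\epsilon_i$. Let $v_S$ be the weight basis of $\Lambda^a\mathbb C^n$, and $v_S^*$ the dual basis. Call $S$ *open* at $\nu\in P^k$ if $\nu+\epsilon_S\in P^k$.

For a field $A$, write $A[m]$ for the component that lowers $L_0$ by $m$. We use two standard families of affine primary fields. Both are linear in $v$ and satisfy

$$[X\otimes t^d,A(v)[m]]=A(Xv)[m+d].\tag{3.4}$$

1. There are fields $\Gamma(v,z)$ on $V$, for $v\in(\Lambda^a\mathbb C^n)^*$, such that $\Gamma_S=\Gamma(v_S^*)$ is the lattice vertex operator of momentum $-\epsilon_S$ [14]. The vector $\Gamma_S[m]|\beta\rangle$ vanishes for $m>(\epsilon_S,\beta)-\frac12|\epsilon_S|^2$. At equality it is a nonzero multiple of $|\beta-\epsilon_S\rangle$.
2. If $S$ is open at $\nu$ and $\nu'=\nu+\epsilon_S$, there are fields $\Psi(v,z)$ from $\mathcal L_k(\nu)$ to $\mathcal L_k(\nu')$, for $v\in\Lambda^a\mathbb C^n$, with $\Psi(v_S)[\Delta_k(\nu)-\Delta_k(\nu')]\,u_\nu=u_{\nu'}$ [15].

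By (3.4), the contraction

$$\phi^S(z)=\sum_{|R|=a}\Psi(v_R,z)\otimes\Gamma_R(z)\tag{3.5}$$

commutes with the diagonal $\widehat{\mathfrak{sl}}_n$. It therefore acts from $\mathcal W_{\nu\mu}$ to $\mathcal W_{\nu'\mu}$, and it is primary of weight $h_{\omega_a,0}$. The $\phi^S$ with $|S|=a$ are the channels of the $a$-th fundamental primary field. We write $\phi^S_d$ for the mode that lowers the grade by $d\in\mathbb Z$.

**The cutoff.** Given $\nu$, $\mu$ and $L\ge0$, there are a unique $c\in\mathbb Z_n$ and unique integers $N_i$ such that

$$\nu+\omega_c-\mu=\sum_iN_i\epsilon_i,\qquad\sum_iN_i=L.\tag{3.6}$$

Replacing $L$ by $L+1$ replaces $c$ by $c+1$ and raises $N_{c+1}$ by one. With $N_S=\sum_{i\in S}N_i$, define

$$\Omega_L(\nu,\mu)=\{\xi\in\mathcal W_{\nu\mu}:\ \phi^S_d\,\xi=0\ \text{ for all open }S\text{ and all }d>N_S\}.\tag{3.7}$$

This does not depend on how the fields are normalized.

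**The polynomials.** For $N\in\mathbb Z^n$, let $[N]=(q)_{N_1+\dots+N_n}/\prod_i(q)_{N_i}$, with $[N]=0$ if some $N_i<0$. The affine Weyl group $\widehat W$ acts by $s_i\circ\mu=\mu-(\mu_i+1)\alpha_i$. Let $N^w$ be given by (3.6) with $w\circ\mu$ in place of $\mu$. The bosonic sum is

$$B_L(\nu,\mu)=\sum_{w\in\widehat W}(-1)^{\ell(w)}\,q^{h_{\nu,w\circ\mu}-h_{\nu,\mu}}\,[N^w].\tag{3.8}$$

A *path* is a sequence $b_0,\dots,b_{L+1}$ in $P^{k+1}$ with steps $b_t-b_{t-1}=\epsilon_{i_t}$, such that

$$b_0=\mu,\qquad b_L=\nu+\omega_c,\qquad b_{L+1}=\nu+\omega_{c+1}.$$

Let $a_t\in\{0,\dots,n-1\}$ be the residue of $i_{t+1}-i_t-1$ modulo $n$. The CTM sum is

$$C_L(\nu,\mu)=q^{-G(\mu-\nu)}\sum_{\rm paths}q^{\sum_{t=1}^Lt\,a_t/n},\qquad G(\beta)=\tfrac12|\beta|^2-\tfrac1n(\beta,\rho).\tag{3.9}$$

Finally, let $S_a=\{c-a+1,\dots,c\}$ for $0\le a\le n-1$. Thus $S_0$ is empty and $\epsilon_{S_a}=\omega_c-\omega_{c-a}$.

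### 3.2. Main claim

**Theorem.** *Let $n\ge2$, $k\ge1$, $\nu\in P^k$, $\mu\in P^{k+1}$ and $L\ge0$.*

*(a) The space $\Omega_L(\nu,\mu)$ is finite-dimensional, and*

$${\rm ch}\,\Omega_L(\nu,\mu)=B_L(\nu,\mu)=C_L(\nu,\mu).\tag{3.10}$$

*(b) For $L\ge1$ there is a chain*

$$\Omega_{L-1}(\nu,\mu)=\Omega^0\subset\Omega^1\subset\dots\subset\Omega^{n-1}=\Omega_L(\nu,\mu)$$

*with the following property for $1\le a\le n-1$. If $S_a$ is not open, then $\Omega^a=\Omega^{a-1}$. If $S_a$ is open, the last allowed mode $\phi^{S_a}_{N_{S_a}}$ gives an exact sequence*

$$0\to\Omega^{a-1}\to\Omega^a\to\Omega_{L-1}(\nu+\epsilon_{S_a},\mu)\to0.\tag{3.11}$$

*(c) The space $\Omega_L(\nu,\mu)$ has a finite graded resolution. Its $m$-th term is a sum, over $w$ of length $m$, of subspaces of Fock spaces with characters $q^{h_{\nu,w\circ\mu}-h_{\nu,\mu}}[N^w]$.*

Take $n=2$, $p=k+2$, $\nu=(r-1)\omega_1$ and $\mu=(s-1)\omega_1$. Then $\mathcal W_{\nu\mu}$ is the Virasoro module $(r,s)$ of $\mathcal M(p,p+1)$. The two channels are primary fields of weight $h_{2,1}$, and they are nonzero by (b). A primary field between irreducible Virasoro modules is unique up to scale, so they are the channels $r\to r\pm1$ of $\phi_{2,1}$.

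In this case $G(\mu-\nu)=(s-r)(s-r-1)/4$, and $a_t=1$ exactly where the path goes straight. Hence (3.8) and (3.9) are eqs. (3.17) and (3.12) of [1]. Together with (2.1), the theorem gives:

**Corollary.** *For all $p\ge3$ and all $r,s,L$, each of the four polynomials in (2.1) is the character of the following subspace of the module $(r,s)$. It is the joint kernel of the modes of $\phi_{2,1}$ that lower the grade by more than*

$$\left\lceil\frac{L+r-s}{2}\right\rceil\ \text{ in the channel } r\to r+1,\qquad\left\lfloor\frac{L+s-r}{2}\right\rfloor\ \text{ in the channel } r\to r-1.\tag{3.12}$$

*A channel that leaves the Kac table imposes no condition.*

### 3.3. Infinite $L$

As $L\to\infty$, every $N_i$ tends to infinity. The spaces $\Omega_L$ therefore increase and exhaust $\mathcal W_{\nu\mu}$. Each is stable under the Virasoro generators $L_m$ with $m\ge0$, because $[L_m,\phi^S_d]$ is a multiple of $\phi^S_{d+m}$.

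For each fixed $w$ we have $[N^w]\to(q)_\infty^{1-n}$, and only finitely many $w$ contribute to a given power of $q$. Thus, coefficientwise,

$$\lim_{L\to\infty}B_L(\nu,\mu)=\frac1{(q)_\infty^{n-1}}\sum_{w\in\widehat W}(-1)^{\ell(w)}q^{h_{\nu,w\circ\mu}-h_{\nu,\mu}}={\rm ch}\,\mathcal W_{\nu\mu}.\tag{3.13}$$

The second equality is the branching formula of Kac and Wakimoto [16].

We also need a concrete description of the full module. By (3.2), $\mathcal W_{\nu\mu}$ is the weight-$\mu$ part of the quotient of $\mathcal L_k(\nu)\otimes V$ by the image of $\mathfrak n_-$. The subspace $u_\nu\otimes V$ generates the tensor product under $\mathfrak n_-$. So the map

$$\pi_\nu:V_{\mu-\nu}\to\mathcal W_{\nu\mu},\qquad x\mapsto[u_\nu\otimes x],\tag{3.14}$$

is surjective. It preserves the grade by (3.3).

This map kills $e_i^{\mu_i+1}y$ for every $y$ of weight $\mu-\nu-(\mu_i+1)\alpha_i$. To see this, write $u_\nu\otimes e_i^{\mu_i+1}y=e_i^{\mu_i+1}(u_\nu\otimes y)$. For the $i$-th $\mathfrak{sl}_2$, the vector $u_\nu\otimes y$ has weight $-\mu_i-2$. It therefore lies in a sum of irreducible modules of highest weight at least $\mu_i+2$. In such modules every vector of weight $\mu_i$ is in the image of $f_i$.

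### 3.4. Finite $L$

We first prove a version of (3.11) in $V$. We then transport it to $\mathcal W_{\nu\mu}$, and finally identify the resulting subspaces with (3.7).

**• Level one.** Put

$$D^c_L=U(\mathfrak n_+)\,|\omega_c-L\epsilon_{c+1}\rangle\subset V.$$

This space is finite-dimensional, and $D_0^c=\mathbb C|\omega_c\rangle$.

The vectors $|\beta\rangle$ are extremal. That is, if $\beta_i\le0$, then $f_i|\beta\rangle=0$ and $e_i^{-\beta_i}|\beta\rangle$ is a nonzero multiple of $|\beta-\beta_i\alpha_i\rangle$. The generator of $D_L^c$ has non-positive labels for $i\ne c$. Hence $D_L^c$ *is stable under $f_i$ for all $i\neq c$*.

For $L\ge1$ and $0\le a\le n-1$, let

$$D^c_{L,a}=U(\mathfrak n_+)\,|\omega_c-L\epsilon_{c-a}\rangle.$$

For $i\ne c$, the weight $\omega_c-L\epsilon_i$ has $i$-th label $-L$. So $e_i^L$ takes $|\omega_c-L\epsilon_i\rangle$ to a nonzero multiple of $|\omega_c-L\epsilon_{i+1}\rangle$. Using (3.1), we obtain

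$$D^{c-1}_{L-1}=D^c_{L,0}\subset D^c_{L,1}\subset\dots\subset D^c_{L,n-1}=D^c_L.$$

For fixed $c$ and $L$, and for $u\in\mathbb Z$, write

$$\Gamma_S^{(u)}=\Gamma_S[m_S+u],\qquad m_S=(\epsilon_S,\omega_c)+\frac{|S|L}{n}-\frac12|\epsilon_S|^2.\tag{3.15}$$

Every weight of $D_L^c$ has the form $\beta=\omega_c-\sum N_i\epsilon_i$ with $\sum N_i=L$. For such $\beta$,

$$m_S-(\epsilon_S,\beta)+\tfrac12|\epsilon_S|^2=(\epsilon_S,\omega_c-\beta)+\frac{|S|L}{n}=N_S.\tag{3.16}$$

So $\Gamma_S^{(u)}:V_\beta\to V_{\beta-\epsilon_S}$ lowers the grade by $N_S+u$. Set $T_a=\Gamma^{(0)}_{S_a}$.

**Lemma 1.**

*(i) $\Gamma_S^{(u)}$ vanishes on $D_L^c$ for all $S$ and all $u>0$.*

*(ii) For $L\ge1$ and $1\le a\le n-1$, there is an exact sequence of $\mathfrak n_+$-modules*

$$0\to D^c_{L,a-1}\to D^c_{L,a}\xrightarrow{\ T_a\ }D^{c-a-1}_{L-1}\to0.\tag{3.17}$$

*(iii) The space $D_L^c\cap V_\beta$ has character $[N]$.*

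*Proof.* By (3.4), $e_i$ commutes with $\Gamma_S^{(u)}$ unless $i\in S$ and $i+1\notin S$. In that case let $S'$ be $S$ with $i$ replaced by $i+1$. By (3.1), $m_S+\delta_{i0}=m_{S'}+\delta_{ic}$. Hence

$$[e_i,\Gamma^{(u)}_S]\in\mathbb C\,\Gamma_{S'}^{(u+\delta_{ic})}.\tag{3.18}$$

It follows that the joint kernel of all $\Gamma_S^{(u)}$ with $u>0$ is stable under $\mathfrak n_+$.

The highest mode of $\Gamma_S$ that is nonzero on $|\omega_c-L\epsilon_j\rangle$ has index $m_S$ if $j\notin S$, and $m_S-L$ if $j\in S$. So this joint kernel contains the generator of $D_L^c$, which proves (i).

For $S=S_a$, the only $i\in S$ with $i+1\notin S$ is $i=c$. By (3.18) and (i), $T_a$ therefore commutes with $\mathfrak n_+$ on $D^c_L$.

Since $c-a+1\in S_a$, the operator $T_a$ kills the generator of $D^c_{L,a-1}$. Since $c-a\notin S_a$, it sends the generator of $D^c_{L,a}$ to a nonzero multiple of $|\omega_{c-a}-L\epsilon_{c-a}\rangle$. This vector is the generator of $D_{L-1}^{c-a-1}$. Thus (3.17) is a complex, exact except possibly in the middle.

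Let $\chi^c(N)$ be the character of $D_L^c\cap V_\beta$, and let $\mathbf 1_j$ be the $j$-th unit vector in $\mathbb Z^n$. We have shown that, coefficientwise,

$$\chi^c(N)\ \ge\ \sum_{a=0}^{n-1}q^{N_{S_a}}\chi^{c-a-1}(N-\mathbf 1_{c-a}).\tag{3.19}$$

Equality holds precisely when all the sequences (3.17) are exact in weight $\beta$.

The multinomials $[N]$ satisfy (3.19) with equality, because $1-q^L=\sum_aq^{N_{S_a}}(1-q^{N_{c-a}})$. They also agree with $\chi^c(N)$ at $L=0$. By induction on $L$, the surplus $\sigma^c(N)=\chi^c(N)-[N]$ satisfies

$$\sigma^c(N)\ge\sigma^{c-1}(N-\mathbf 1_c)\ge0.$$

Now iterate the replacement $(c,N)\to(c+1,N+\mathbf 1_{c+1})$, which leaves $\beta$ fixed. Along this sequence the surplus never decreases. On the other hand it is at most $(q)_\infty^{1-n}-[N]$, which tends to zero. So the surplus vanishes identically and (3.19) is an equality. This proves (ii) and (iii). ∎

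The same limit shows that, for fixed $\beta$, the spaces $D_L^c\cap V_\beta$ exhaust $V_\beta$.

**• The resolution.** Fix $\mu\in P^{k+1}$. The BGG complex of $\mathcal L_{k+1}(\mu)$ [17] has in degree $m$ the sum of the Verma modules $M(w\circ\mu)$ with $\ell(w)=m$.

The nonzero components of its differential are embeddings $M(w\circ\mu)\to M(w'\circ\mu)$, one for each Bruhat cover $w'<w$. Each is given by an element of $U(\mathfrak n_-)$. For $w=s_iw'$, this element is a nonzero multiple of $f_i^{(w'\circ\mu)_i+1}$.

Apply to these elements the anti-isomorphism $U(\mathfrak n_-)\to U(\mathfrak n_+)$ with $f_i\mapsto e_i$. Let $D$ be any of the modules in (3.17), and let $\nu\in P$ be arbitrary. We obtain a finite-dimensional complex

$$K_m(D,\nu)=\bigoplus_{\ell(w)=m}D\cap V_{w\circ\mu-\nu}.\tag{3.20}$$

Shift the grade of the summand $w$ by $h_{\nu,w\circ\mu}-h_{\nu,\mu}$. The component $w\to w'$ lowers $L_0$ by $\Delta_{k+1}(w\circ\mu)-\Delta_{k+1}(w'\circ\mu)$. By (3.3), the differential therefore preserves the shifted grade.

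**Lemma 2.** *If $\nu_i=-1$ and $D$ is stable under $f_i$, then $K(D,\nu)$ is acyclic.*

*Proof.* Group the elements of $\widehat W$ into pairs $w'<s_iw'$, and filter the complex by $\ell(w')$. Passing to the shorter member of a pair preserves the Bruhat order. So the associated graded complex is a direct sum of two-term complexes, one for each pair.

The map in such a complex is a nonzero multiple of $e_i^m$, where $m=(w'\circ\mu)_i+1$. Because $\nu_i=-1$, it goes from $\mathfrak{sl}_2$-weight $-m$ to weight $m$ in the finite-dimensional $\mathfrak{sl}_2$-module $D$. It is therefore bijective. ∎

**Lemma 3.** *Let $\nu\in P^k$, with $c$ as in (3.6). Then $K(D^c_L,\nu)$ and all $K(D^c_{L,a},\nu)$ have homology only in degree zero. For $L\geq 1$ and $a\ge1$, the map $T_a$ induces an exact sequence*

$$0\to H_0(D^c_{L,a-1},\nu)\to H_0(D^c_{L,a},\nu)\to H_0(D^{c-a-1}_{L-1},\nu+\epsilon_{S_a})\to0.\tag{3.21}$$

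*Its last term is zero if $S_a$ is not open.*

*Proof.* For $L=0$, a nonzero summand requires $w\circ\mu=\nu+\omega_c$. This weight lies in $P^{k+1}$, so $w=1$. Thus $H_0$ is one-dimensional if $\mu=\nu+\omega_c$, and the complex is zero otherwise.

For $L\ge1$, the sequence (3.17) gives a short exact sequence of complexes. Its last member is $K(D^{c-a-1}_{L-1},\nu')$, where $\nu'=\nu+\epsilon_{S_a}$. The index $c-a-1$ is the one that (3.6) assigns to $(\nu',\mu,L-1)$.

If $S_a$ is open, this complex has no higher homology, by induction on $L$.

Suppose $S_a$ is not open. The only $i$ with $(\epsilon_{S_a},\alpha_i)<0$ is $i=c-a$, so $\nu'_{c-a}=-1$. The module $D^{c-a-1}_{L-1}$ is stable under $f_{c-a}$, and Lemma 2 shows that the complex is acyclic.

In both cases the long exact sequence, with induction on $a$, completes the step. ∎

Taking Euler characteristics and using Lemma 1(iii), we find

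$${\rm ch}\,H_0(D_L^c,\nu)=B_L(\nu,\mu).\tag{3.22}$$

The image of $K_1$ in $K_0$ is spanned by vectors $e_i^{\mu_i+1}y$. By subsection 3.3, $\pi_\nu$ therefore induces compatible maps $H_0(D^c_{L,a},\nu)\to\mathcal W_{\nu\mu}$.

By (3.21), the sources of these maps form an increasing chain. Its union maps onto $\mathcal W_{\nu\mu}$, because the spaces $D_L^c\cap V_{\mu-\nu}$ exhaust $V_{\mu-\nu}$. By (3.22) and (3.13), the union has the same character as $\mathcal W_{\nu\mu}$. Hence *all these maps are injective*.

Denote their images by $E_{L,a}(\nu)$, and the image of $H_0(D_L^c,\nu)$ by $E_L(\nu)$.

**• The fields.** The next lemma connects the subspaces $E_L(\nu)$ with the cutoff.

**Lemma 4.** *Let $S$ be open at $\nu$, put $\nu'=\nu+\epsilon_S$, and let $x\in D_L^c\cap V_{\mu-\nu}$. Then $\phi^S_d\,\pi_\nu(x)=0$ for $d>N_S$. If $S=S_a$, then*

$$\phi^{S}_{N_{S}}\,\pi_\nu(x)=\pi_{\nu'}(T_ax).\tag{3.23}$$

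*Proof.* Let $u\ge0$. By (3.3) and (3.16), $\phi^S_{N_S+u}$ is the component $\phi^S[m]$ with $m=\Delta_k(\nu)-\Delta_k(\nu')+m_S+u$. Its value on $u_\nu\otimes x$ is the finite sum

$$\sum_{R,\,m'}\Psi(v_R)[m']\,u_\nu\otimes\Gamma_R[m-m']\,x.$$

If the first factor of a term is nonzero, its weight occurs in $\mathcal L_k(\nu')$. So there are integers $g_i\ge0$, $i\in\mathbb Z_n$, with

$$\epsilon_R=\epsilon_S-\sum_ig_i\alpha_i,\qquad g_0=\Delta_k(\nu)-m'-\Delta_k(\nu').$$

By (3.1), $m_S-m_R=g_c-g_0$. The second factor of the term is therefore $\Gamma_R^{(u+g_c)}x$. By Lemma 1(i), it vanishes unless $u=g_c=0$. This proves the first statement.

Now let $S=S_a$ and $u=g_c=0$, and put $\gamma=\sum_{i\ne c}g_i\alpha_i$. We have $(\epsilon_S,\alpha_i)\le0$ for $i\ne c$. Hence

$$|\epsilon_S|^2=|\epsilon_R|^2=|\epsilon_S|^2-2(\epsilon_S,\gamma)+|\gamma|^2\ \ge\ |\epsilon_S|^2+|\gamma|^2,$$

so $\gamma=0$. The $\alpha_i$ with $i\ne c$ are linearly independent, so all the $g_i$ vanish. The only surviving term is $u_{\nu'}\otimes T_ax$. ∎

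We can now show that $\Omega_L(\nu,\mu)=E_L(\nu)$. Lemma 4 gives $E_L(\nu)\subset\Omega_L(\nu,\mu)$. Combined with (3.21) and the injectivity proved above, it also gives, for open $S_a$, the exact sequence

$$0\to E_{L,a-1}(\nu)\to E_{L,a}(\nu)\xrightarrow{\ \phi^{S_a}_{N_{S_a}}\ }E_{L-1}(\nu+\epsilon_{S_a})\to0.\tag{3.24}$$

If $S_a$ is not open, then $E_{L,a}(\nu)=E_{L,a-1}(\nu)$.

Conversely, let $\xi\in\Omega_L(\nu,\mu)$, and take the least $L'$ with $\xi\in E_{L'}(\nu)$. Suppose that $L'>L$. Let $c'$, $N'$ and $S'_a$ be the data belonging to $L'$, and take the least $a$ with $\xi\in E_{L',a}(\nu)$. Then $a\ge1$, and $S=S'_a$ is open. By (3.24),

$$\phi^S_{N'_S}\,\xi\ne0.$$

Every $N_i$ is non-decreasing in $L$. The entry with index $c'$ rose in the step from $L'-1$ to $L'$, and $c'\in S$. So $N'_S>N_S$, which contradicts (3.7). Hence $\Omega_L(\nu,\mu)=E_L(\nu)$.

Part (b) of the theorem is now (3.24). Part (c) follows from Lemma 3 and Lemma 1(iii). The first equality in (a) is (3.22).

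**• The paths.** Part (b) gives the recursion

$${\rm ch}\,\Omega_L(\nu,\mu)=\sum_{a:\ \nu+\epsilon_{S_a}\in P^k}q^{N_{S_a}}\,{\rm ch}\,\Omega_{L-1}(\nu+\epsilon_{S_a},\mu),\tag{3.25}$$

with ${\rm ch}\,\Omega_0(\nu,\mu)=\delta_{\mu,\nu+\omega_c}$.

Iterating it produces sequences $(\nu^{(t)},c_t)$, $0\le t\le L$, that end at $(\nu,c)$. They satisfy $\nu^{(t)}\in P^k$ and $c_{t-1}=c_t-a_t-1$, where $a_t$ is the value of $a$ chosen at stage $t$.

Put $b_t=\nu^{(t)}+\omega_{c_t}$. Then $b_0=\mu$ and $b_{t+1}-b_t=\epsilon_{c_t+1}$. So we obtain a path, and its $a_t$ are those of (3.9).

Conversely, a path determines $c_t=i_{t+1}-1$ and

$$\nu^{(t)}=b_t-\omega_{c_t}=b_{t+1}-\omega_{c_t+1}.$$

Each label of $\nu^{(t)}$ equals a label of $b_t$ or of $b_{t+1}$, so $\nu^{(t)}\in P^k$. The correspondence is therefore a bijection.

It remains to add up the exponents. The function $G$ vanishes at every $\omega_j$, hence at both $\omega_c$ and $\omega_c-\epsilon_{S_a}$. It follows that $G(\beta-\epsilon_{S_a})-G(\beta)=(\epsilon_{S_a},\omega_c-\beta)$ for all $\beta$. By (3.16), the exponent acquired at stage $t$ is

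$$\frac{t\,a_t}{n}+G(\mu-\nu^{(t-1)})-G(\mu-\nu^{(t)}).$$

The sum over $t$ telescopes, and $G(\mu-\nu^{(0)})=G(\omega_{c_0})=0$. The result is (3.9), which completes the proof of the theorem. ∎

## 4. Discussion

The theorem gives each site of the corner transfer matrix a meaning within the CFT. For $n=2$, a straight segment at position $t$ is one application of a mode of $\phi_{2,1}$, whereas a turn applies no operator. By (3.15), this mode changes $L_0$ by $t/2$, up to a shift that does not depend on $t$. So the length $L$ of the lattice is a sharp bound on frequency that leaves the linear dispersion intact, as Melzer's picture suggested.

The products of modes that arise are of the kind studied in [10,11]. The complex (3.20) can be viewed as a finite analogue of Felder's Fock-space resolution [18].

In higher rank, a cutoff on the first fundamental field alone would not suffice. Take $n=3$ and $\nu=\mu=0$. The only open singleton is $\{1\}$, and $N_1=2$ for both $L=4$ and $L=5$. Yet $\Omega_4$ and $\Omega_5$ have dimensions $3$ and $5$, the numbers of standard tableaux of shapes $(2,1,1)$ and $(2,2,1)$.

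Melzer also asked for a natural finitization of the whole torus partition function, and proposed one in eq. (4.11) of [1]. The bounds (3.12) respect the symmetry $(r,s)\to(p-r,p+1-s)$. By the Corollary, his expression is the trace over the subspace of the full Hilbert space defined by the cutoffs $L-1$ and $L$ on the two chiral halves.

The dimension of this subspace follows from a short standard computation. Let $I$ be the incidence matrix of $A_p$. Let $\mathcal N$ be the $\widehat{\mathfrak{sl}}_2$ modular invariant of a diagram $X$ with Coxeter number $p+1$ [19]. It couples only labels $s\equiv\bar s\pmod 2$. For such labels, joining two paths end to end gives

$$\sum_r\dim\Omega_{L-1}(r,s)\,\dim\Omega_L(r,\bar s)=(I^{2L})_{s\bar s}.$$

The dimension is therefore $\frac12{\rm Tr}(\mathcal N I^{2L})$, where the factor $\frac12$ accounts for the symmetry of the Kac table.

Now $\mathcal N$ commutes with the modular $S$-matrix, which diagonalizes $I$. The diagonal entries of $\mathcal N$ count the exponents of $X$. Hence

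$$\tfrac12{\rm Tr}(\mathcal NI^{2L})=\tfrac12\sum_s\mathcal N_{ss}\Bigl(2\cos\frac{\pi s}{p+1}\Bigr)^{2L}=\tfrac12{\rm Tr}\,(I_X)^{2L},$$

where $I_X$ is the incidence matrix of $X$. This is the completeness rule (4.12) of [1], which was left as a conjecture there for the $D$ and $E$ series.

Several questions remain. The fermionic sums enter the Corollary through the known identity (2.1), and we have not found subspaces that separate their individual terms. Nor have we treated non-unitary models or cosets with both levels greater than one. Finally, the level-restricted Kostka polynomials studied by Schilling and Shimozono [6] depend on several lengths. For products of columns it is natural to expect that they arise from independent cutoffs on the $n-1$ fundamental fields. The proof above covers only the cutoffs (3.6).
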